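\documentclass[oneside,11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\rm C}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\I}{{\rm I}}
\newcommand{\id}{{\rm id}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\End}{{\rm End}}
\newcommand{\NTP}{${\rm NTP}_2$}

\title{Decidable division rings of prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12E15, 03B25, 03C60, 03C45, 12H05, 12H10}
\keywords{Division ring, undecidability, uniform finiteness, metro equation, linear surjectivity}

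\begin{document}

\begin{abstract}
Using Jacobson's Density Theorem, we show that a division ring of characteristic $p$ either has finite dimension over its centre, or has an infinite definable subfield whose finite subsets are all defined by instances of one formula. Hence a division ring of characteristic $p$ has finite dimension over its centre as soon as its theory is decidable, or eliminates the quantifier $\exists^\infty$. Milliet's theorems on NIP and \NTP{} division rings also follow. In characteristic $0$, the same alternative holds for every division ring whose subfields have finite transcendence degree over the centre. We draw consequences for Noetherian rings, and for difference and differential fields.
\end{abstract}

\maketitle

\section{Introduction}

Wedderburn's Little Theorem has many analogues in model theory. Commutativity is known for superstable division rings \cite{Ch,CS} and for supersimple ones \cite{PSW}, and finite dimension over the centre for superrosy ones \cite{HP}. In characteristic $p$, Milliet obtained finite dimension first for stable and simple division rings \cite{Mi11}, then for NIP and \NTP{} ones \cite[Theorems 6.1 and 7.4]{Mi19}. The stable ones are even commutative, by \cite[Remark 5.4]{Mi19} and the recent proof of the stable fields conjecture in characteristic $p$ \cite{CFTY}. These results rest on ranks, or on chain conditions for definable subgroups. Decidability, the oldest notion of tameness, provides neither. The undecidability results that we found in the literature concern whole classes of division rings or specially built ones \cite{Mac,KPY}, such as existentially closed division rings \cite{HW}.

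We show that \emph{every division ring of characteristic $p$ that has infinite dimension over its centre has an undecidable theory}. More precisely, a single formula defines all the finite subsets of one of its infinite definable subfields (Theorem~\ref{main}). Such a ring interprets all finite graphs uniformly and does not eliminate $\exists^\infty$. Every finite family of finite sets occurs among the instances of that formula, so the two main theorems of \cite{Mi19} follow without any chain condition. We deduce that a decidable Noetherian ring of nonzero characteristic satisfies a polynomial identity (Corollary~\ref{noeth}), and that infinite finitely generated division rings of characteristic $p$ are undecidable (Corollary~\ref{fg}). Neither side of the alternative can be much improved: decidable division rings of characteristic $p$ exist in arbitrarily large finite dimension, and an infinite dimensional one need not interpret Robinson's arithmetic (Proposition~\ref{ex}).

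As in \cite{Mi19}, the proof studies the image of the map $x\mapsto ax-xa$. If $a$ is transcendental over the centre and this image is proper, the Density Theorem shows that suitable left translates of it are independent. This plays the part of the radical groups of \cite[Section 4.4]{Mi19}. Independence controls a formula at finitely many chosen points, but says nothing about the remaining ones, which is not enough for undecidability. The additional step is Lemma~\ref{cut}, a form of the resolvent identity. It produces two definable sets, about which we know very little, whose \emph{difference} is exactly a prescribed finite set. If instead the map is onto, we use its $p^n$th iterates, as in \cite{Mi11}, to pass to division subrings on which it is not.

In characteristic $0$ this last step is not available, and we do not obtain finite dimension in general. We show that in a decidable division ring of infinite dimension, every equation $ax-xb=c$ with $a$ or $b$ transcendental has a solution, and that there are subfields of infinite transcendence degree over the centre (Theorem~\ref{zero}). This uses a commutative result: a decidable differential field of characteristic $0$ is linearly surjective unless its derivation is zero, and so is a decidable field with an automorphism of infinite order and infinite fixed field (Theorem~\ref{ops}).

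Rings are associative and unitary. Definitions and interpretations may use parameters, whereas a structure is called \emph{decidable} if its theory without parameters is. Our results are stated in terms of the following property.

\begin{definition}\label{def}
A structure \emph{codes finite sets} if it interprets an infinite field $k$ and there is a formula $\theta(x,\bar y)$ such that each finite subset of $k$ is defined by $\theta(x,\bar b)$ for some $\bar b$.
\end{definition}

Other instances of $\theta$ are allowed to define infinite sets. Note that if $M$ interprets a structure that codes finite sets, then $M$ codes finite sets.

\begin{fact}[Trakhtenbrot, Lavrov, see \cite{ELTT}]\label{trak}
In the language of one binary relation, no recursive set of sentences contains all valid sentences and omits all those that fail in some finite structure.
\end{fact}

Deriving undecidability from a definable family of finite sets goes back to J.~Robinson \cite{JR} and Henson (see \cite{vdD}).

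\begin{lemma}\label{wild}
If $M$ codes finite sets, then its theory is undecidable, as is each of its subtheories. Moreover $M$ is neither NIP nor \NTP{}.
\end{lemma}

\begin{proof}
Let $E$ be a binary relation on a nonempty finite set $S\subset k$. For all but finitely many $\lambda\in k$, the map $(s,s')\mapsto s+\lambda s'$ is injective on $S^2$. Then $E$ is defined from $S$, from $\lambda$ and from the image of $E$, which is a finite subset of $k$. So one scheme of formulas interprets all finite binary relations, for suitable parameters. Given a sentence $\psi$ about a binary relation, let $\psi^*$ say that $\psi$ holds in every nonempty structure interpreted by this scheme, whatever the parameters. If $\psi$ is valid, so is $\psi^*$. If $\psi$ fails in a finite structure, then $\psi^*$ fails in $M$. By Fact~\ref{trak}, no set lying between the valid sentences and the theory of $M$ is recursive.

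For the second assertion, identify the set of maps $f$ from $\{1,\dots,n\}$ to itself with a subset of $k$. The sets $X_{i,j}=\{f\colon f(i)=j\}$ are defined by instances of $\theta$. As $n$ grows, they witness the tree property of the second kind, and the sets $X_{i,1}$ witness the independence property.
\end{proof}

\section{Examples of decidable division rings of prime characteristic}

We use the cyclic algebras of \cite[Theorem 2.1]{Mi19}, in higher degree. The next statement is a case of the Ax-Kochen-Ershov principle for tame fields.

\begin{fact}[Kuhlmann \cite{Ku}]\label{tame}
Let $k$ be a decidable perfect field of characteristic $p$, and $\Gamma$ a decidable $p$-divisible ordered abelian group. Then the field of Hahn series $k((t^\Gamma))$ is decidable.
\end{fact}

\begin{proposition}\label{ex}
For every prime $\ell\neq p$, there is a decidable division ring of characteristic $p$ and dimension $\ell^2$ over its centre. There is also a division ring $D$ of characteristic $p$ and infinite dimension over its centre such that every sentence true in $D$ has a decidable model.
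\end{proposition}

\begin{proof}
The ordered group $\Gamma=\mathbf Z[1/p]$ is decidable by \cite{RZ}. By Fact~\ref{tame}, so are the perfect fields $k=\mathbf F_p^{alg}((x^\Gamma))$ and $F=k((t^\Gamma))$. Given a primitive $\ell$th root of unity $\zeta$ and nonzero elements $\alpha,\beta$ of a field, write $(\alpha,\beta)_\zeta$ for the central algebra of dimension $\ell^2$ with generators $i,j$ and relations
\[i^\ell=\alpha,\quad j^\ell=\beta,\quad ji=\zeta ij.\]
The extension $F(t^{1/\ell})/F$ is totally ramified for the $t$-adic valuation, so the residue of a norm of valuation $0$ is an $\ell$th power in $k$. Hence $x$ is not a norm, and $D_\ell=(t,x)_\zeta$ is a division ring by \cite[Corollary 14.8]{Lam}.

Let $\psi$ be a sentence true in $D_\ell$. Add to the theory of $F$ three constants $\alpha,\beta,\zeta$, and one axiom stating that $(\alpha,\beta)_\zeta$ is defined and is a division ring satisfying $\psi$. The resulting theory is consistent and decidable, so it has a decidable completion. This yields a decidable division ring of dimension $\ell^2$ satisfying $\psi$. For the second assertion, take for $D$ a nonprincipal ultraproduct of the $D_\ell$.
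\end{proof}

In particular, this $D$ interprets no finitely axiomatised essentially undecidable theory.

\section{Linear preliminaries}

\subsection{Cutting out a finite set of scalars}
Let $V$ be a vector space over a field $k$, let $T$ be an endomorphism of $V$, and let $W$ be a subspace, which need not be invariant under $T$. For $y\in V$, put
\[\Sigma(y)=\{c\in k\colon y\in(T-c)W\}.\]
We say that $(T,W)$ \emph{cuts out} a subset $S$ of $k$ if $S=\Sigma(y)\setminus\Sigma(z)$ for some $y,z\in V$. When $V=W=k[X]$ and $T$ is multiplication by $X$, the set $\Sigma(y)$ consists of the roots of $y$. Divisibility is used in this way by R.~Robinson for polynomial rings \cite{RR}.

\begin{lemma}\label{cut}
Let $S\subset k$ be finite and $y\in V$. Suppose that for each $s\in S$ there is $w_s\in W$ with
\[y=(T-s)w_s\quad\text{and}\quad w_s\notin(T-s)W.\]
Then $S=\Sigma(y)\setminus\Sigma(z)$, where $z=\sum_{s\in S}w_s$.
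\end{lemma}

\begin{proof}
Clearly $S\subset\Sigma(y)$. Let $c\in\Sigma(y)$, say $y=(T-c)w$ with $w\in W$. For $s\in S$, one has $(T-c)w_s=y+(s-c)w_s$, whence
\[(T-c)(w-w_s)=(c-s)w_s.\]
So $w_s\in(T-c)W$ whenever $s\neq c$. If $c\notin S$, this gives $c\in\Sigma(z)$. If $c\in S$, then $z$ is congruent to $w_c$ modulo $(T-c)W$, and $c\notin\Sigma(z)$.
\end{proof}

\begin{lemma}\label{two}
Let $S\subset k$ have $n$ elements.
\begin{enumerate}
\item If $k$ is infinite and no map $T-s$ with $s\in S$ is onto, then $(T,V)$ cuts out $S$.
\item Suppose that $W\neq V$, that $T-s$ is injective for all $s\in S$, and that the map
\[V\rightarrow(V/W)^{2n},\quad v\mapsto\left(T^iv+W\right)_{0\leqslant i<2n}\]
is onto. Then $(T,W)$ cuts out $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\prod_{s\in S}(X-s)$ and $P_s=P/(X-s)$.

(1) As $k$ is infinite, there is a vector $v$ outside the finitely many proper subspaces $(T-s)V$. Modulo $(T-s)V$, the vector $w_s=P_s(T)v$ is congruent to $P_s(s)v$, so it is nonzero. Apply Lemma~\ref{cut} to $y=P(T)v$.

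(2) The $2n$ polynomials $P_s^2$ and $(X-s)P_s^2$ have degree less than $2n$. They are linearly independent, since their quotients by $P^2$ are the fractions $(X-s)^{-2}$ and $(X-s)^{-1}$. By hypothesis, every linear map from the space of polynomials of degree less than $2n$ to $V/W$ has the form $Q\mapsto Q(T)v+W$. So there is $v\in V$ such that, for all $s\in S$,
\[P_s(T)^2v\notin W\quad\text{and}\quad w_s=(T-s)P_s(T)^2v\in W.\]
As $T-s$ is injective, $w_s\notin(T-s)W$. Apply Lemma~\ref{cut} to $y=P(T)^2v$.
\end{proof}

\subsection{Interpolation}
The surjectivity required in Lemma~\ref{two}(2) will come from the following.

\begin{fact}[Jacobson's Density Theorem, see {\cite[Section 11]{Lam}}]\label{density}
Let $M$ be a simple right module over a ring $R$, and let $m_1,\dots,m_n\in M$ be linearly independent over the division ring $\End_R(M)$. For any $m'_1,\dots,m'_n\in M$, there is $r\in R$ with $m_ir=m_i'$ for all $i$.
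\end{fact}

\begin{lemma}\label{interp}
Let $V$ be a left $R$-module, and let $\rho\in R$ be such that $M=R/\rho R$ is a simple right module. If the images of $r_1,\dots,r_n\in R$ in $M$ are linearly independent over $\End_R(M)$, then the map
\[V\rightarrow(V/\rho V)^n,\quad v\mapsto(r_iv+\rho V)_{1\leqslant i\leqslant n}\]
is onto.
\end{lemma}

\begin{proof}
By Fact~\ref{density}, there are $e_1,\dots,e_n\in R$ with $r_ie_j\equiv\delta_{ij}$ modulo $\rho R$. Given $v_1,\dots,v_n\in V$, the element $v=\sum_je_jv_j$ satisfies $r_iv\equiv v_i$ modulo $\rho V$.
\end{proof}

\subsection{Locally dependent maps}
The next lemma is due to Amitsur \cite{Am}. We give a proof, as we need it for maps that are merely additive.

\begin{lemma}[Amitsur]\label{amitsur}
Let $f_1,\dots,f_n$ be additive maps from an abelian group to a left vector space over a division ring $C$. Suppose that no nontrivial combination $\sum c_if_i$ with $c_i\in C$ has its image inside a finite dimensional subspace. Then for every finite dimensional subspace $U$, there is $u$ such that $f_1(u),\dots,f_n(u)$ are linearly independent modulo $U$.
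\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that the conclusion fails for $U$. Sums below range over $1\leqslant i<n$. Call $x$ \emph{free over} a subspace if $f_1(x),\dots,f_{n-1}(x)$ are independent modulo that subspace. By induction, there are free elements over every finite dimensional subspace. If $x$ is free over $U$, then $f_n(x)\in U+\sum Cf_i(x)$.

Take $v$ free over $U$, and choose $g=f_n-\sum\alpha_if_i$ with $g(v)\in U$. Put $U'=U+\sum Cf_i(v)$. If $w$ is free over $U'$, so is $v+w$. Hence, modulo $U$,
\[\sum\beta_if_i(w)\equiv g(w)\equiv g(v+w)\equiv\sum\gamma_if_i(v)+\sum\gamma_if_i(w)\]
for some $\beta_i,\gamma_i\in C$. Reducing modulo $U'$ gives $\beta_i=\gamma_i$, and then $\gamma_i=0$ as $v$ is free over $U$. So $g(w)\in U$ for every $w$ free over $U'$.

Now let $x$ be arbitrary, and take $w$ free over $U'+\sum Cf_i(x)$. Both $w$ and $w+x$ are free over $U'$, so $g(x)\in U$. The image of $g$ lies in $U$, contrary to the hypothesis.
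\end{proof}

\section{The equation $ax-xb=c$}

In this section, $D$ is a division ring of any characteristic, with centre $Z=\Z(D)$. The words \emph{algebraic}, \emph{transcendental} and \emph{degree} refer to $Z$. We write $\C(a)$ for the centraliser of $a$, and put
\[K_a=\Z(\C(a)),\qquad \I(a,b)=\{ax-xb\colon x\in D\}.\]
Thus $K_a$ is a field, definable from $a$, that contains $Z(a)$. Since the algebra $D\otimes_ZD^{op}$ is simple, it acts faithfully on $D$. In other words:

\begin{fact}[see {\cite[Section 15]{Lam}}]\label{faithful}
If $u_1,\dots,u_n\in D$ are linearly independent over $Z$ and $\sum u_ixv_i=0$ for all $x\in D$, then $v_1=\dots=v_n=0$.
\end{fact}

\subsection{Transcendental elements}

\begin{lemma}\label{krylov}
Let $a$ be transcendental and $n\geqslant1$. There is $u\in D$ such that $u,ua,\dots,ua^{n-1}$ are left linearly independent over $\C(a)$.
\end{lemma}

\begin{proof}
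We apply Lemma~\ref{amitsur} to the maps $x\mapsto xa^i$. Let $c_0,\dots,c_{n-1}\in\C(a)$ be such that the map $x\mapsto\sum c_ixa^i$ takes its values in $\C(a)u_1+\dots+\C(a)u_m$. We must show that all $c_i$ are zero.

The $m$ right linear equations $\sum_{j=0}^ma^ju_ld_j=0$, for $1\leqslant l\leqslant m$, have a nonzero solution $(d_0,\dots,d_m)$ in $D$. The map $x\mapsto\sum a^jxd_j$ is left $\C(a)$-linear and kills each $u_l$, so
\begin{equation}\label{eq}
\sum_{i,j}a^jc_i\,x\,a^id_j=0\quad\text{for all }x\in D.
\end{equation}
The $Z[a]$-module generated by the $c_i$ is finitely generated and torsion free over a principal ideal domain, so it has a basis $(e_h)$. The elements $a^le_h$, for $l\in\mathbf N$, are linearly independent over $Z$. Write $c_i=\sum_hf_{hi}(a)e_h$ with $f_{hi}\in Z[t]$. In the ring $D[t]$ of polynomials in a central variable, put
\[g_h=\sum_ia^if_{hi}(t),\qquad d=\sum_jd_jt^j,\qquad g_hd=\sum_lq_{hl}t^l.\]
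Then \eqref{eq} reads $\sum_{h,l}a^le_h\,x\,q_{hl}=0$, so $g_hd=0$ for all $h$ by Fact~\ref{faithful}. As $D[t]$ is a domain and $d\neq0$, each $g_h$ is zero. As the powers of $a$ are independent over $Z$, each $f_{hi}$ is zero, and so is each $c_i$.
\end{proof}

Consider the following formulas in the language of rings:
\begin{align*}
\varphi(c;a,b,u,y)\colon&\quad\exists w\,\exists x\ \left(aw-wc=y\ \wedge\ uw=ax-xb\right),\\
\chi(c;a,b,u,y,z)\colon&\quad\varphi(c;a,b,u,y)\wedge\neg\varphi(c;a,b,u,z),\\
\theta(c;a,u,y,z,y',z')\colon&\quad c\in K_a\wedge\left(\chi(c;a,a,u,y,z)\vee\chi(c;a,a,0,y',z')\right).
\end{align*}

\begin{proposition}\label{trans}
Let $a$ be transcendental.
\begin{enumerate}
\item If $\I(a,b)\neq D$ for some $b$, every finite subset of $Z$ is the trace on $Z$ of an instance of $\chi$.
\item If $\I(a,a)\neq D$, every finite subset of $K_a$ is defined by an instance of $\theta$.
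\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $k=Z$. In case (2) put $k=K_a$ and $b=a$. View $V=D$ as a $k$-vector space through \emph{right} multiplication. Left multiplication by $a$ is an endomorphism $T$ of $V$, with $(T-c)w=aw-wc$. Since $k$ commutes with $b$, the set
\[W_u=\{w\in D\colon uw\in\I(a,b)\}\]
is a subspace. It is proper if $u\neq0$, and $W_0=V$. The sets cut out by $(T,W_u)$ are exactly the traces on $k$ of the formulas $\chi(c;a,b,u,y,z)$.

\smallskip\noindent\textbf{Claim.} \emph{Let $S\subset k$ be finite, with $T-s$ injective for all $s\in S$. Then $(T,W_u)$ cuts out $S$ for some $u$.}\smallskip

We may assume that $S$ has $n\geqslant1$ elements. Let $R=D[t]$ act on $D$ on the left by $(dt^j)\cdot x=dxb^j$, and put $\rho=t-a$, so that $\rho D=\I(a,b)$. The map $\sum t^jd_j\mapsto\sum a^jd_j$ identifies the right module $R/\rho R$ with $D$, on which the elements of $D$ act by right multiplication and $t$ acts by left multiplication by $a$. This module is simple, and its endomorphisms are the left multiplications by elements of $\C(a)$. By Lemma~\ref{krylov}, there is $u\neq0$ such that $u,ua,\dots,ua^{2n-1}$ are left independent over $\C(a)$. By Lemma~\ref{interp}, the classes of the elements $ua^iv$ modulo $\I(a,b)$, for $i<2n$, can be prescribed arbitrarily by a choice of $v\in D$. So can the classes of the $T^iv$ modulo $W_u$. The Claim follows from Lemma~\ref{two}(2).

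If $s\in Z$, then $T-s$ is left multiplication by $a-s$, which is injective. This proves (1).

For (2), split a finite set $S\subset K_a$ into the set $S_1$ of those $s$ for which $T-s$ is injective, and the remainder $S_2$. The Claim deals with $S_1$. For $s\in S_2$, there is $w\neq0$ with $aw=ws$, and
\[(T-s)(xw)=(ax-xa)w\quad\text{for all }x\in D.\]
So the image of $T-s$ is $\I(a,a)w$, which is proper. The field $K_a$ is infinite as it contains $Z(a)$, so $(T,W_0)$ cuts out $S_2$ by Lemma~\ref{two}(1).
\end{proof}

\subsection{Algebraic elements}

\begin{lemma}\label{algnot}
If $a$ is algebraic, then $\I(a,a)\neq D$.
\end{lemma}

\begin{proof}
Let $f=\sum f_it^i$ be the minimal polynomial of $a$, monic of degree $n$. The map
\[\tau(x)=\sum_{i=1}^nf_i\sum_{j+l=i-1}a^jxa^l\]
satisfies $\tau(ax-xa)=f(a)x-xf(a)=0$. It has the form $\sum_{j<n}a^jxv_j$ with $v_{n-1}=1$, so it is nonzero by Fact~\ref{faithful}.
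\end{proof}

\begin{proposition}\label{alg}
For every $m\in\mathbf N$, there is $N(m)\in\mathbf N$ with the following property. In any division ring, if $a$ is algebraic of degree at least $N(m)$ over the centre, then every subset of $K_a$ of size at most $m$ is defined by an instance of $\theta$.
\end{proposition}

\begin{proof}
For fixed $m$, the conclusion is a first order property of the pair $(D,a)$. So are the conditions ``$\I(a,a)\neq D$'' and ``$1,a,\dots,a^n$ are independent over the centre''. Suppose that the conclusion fails in arbitrarily large degrees. By Lemma~\ref{algnot} and compactness, it fails for a pair $(D,a)$ with $a$ transcendental and $\I(a,a)\neq D$. This contradicts Proposition~\ref{trans}(2).
\end{proof}

\begin{fact}[Jacobson \cite{Ja}]\label{jac}
A division ring that is algebraic over a finite field is commutative. A division ring that is algebraic of bounded degree over its centre has finite dimension over it.
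\end{fact}

\begin{corollary}\label{algebraic}
Suppose that $D$ is algebraic and of infinite dimension over its centre. Then $Z$ is infinite, and each finite subset of $Z$ is defined by an instance of $\theta$. Moreover, $D$ interprets $(\mathbf N,+,\times)$.
\end{corollary}

\begin{proof}
The first assertion follows from Fact~\ref{jac} and Proposition~\ref{alg}, since $Z\subset K_a$ for all $a$.

For the second, let $a$ have minimal polynomial $f$. For $c\in Z$ with $f(c)\neq0$, the formula $\varphi(c;a,b,u,y)$ says that $uf(c)(a-c)^{-1}y$ lies in $\I(a,b)$. But $f(c)(a-c)^{-1}$ is a polynomial in $c$ with coefficients in $Z[a]$, and $\I(a,b)$ is a $Z$-subspace. So every instance of $\varphi$, and hence of $\theta$, has a finite or cofinite trace $X$ on $Z$. The finite traces are those with $X+X\neq Z$. Thus one can quantify in $D$ over the finite subsets of $Z$, and over finite binary relations on $Z$ as in Lemma~\ref{wild}. Interpret $\mathbf N$ as the finite subsets of $Z$ up to bijection. Addition is given by disjoint unions. Multiplication is given by the sets $X+\lambda Y$ such that $(x,y)\mapsto x+\lambda y$ is injective on $X\times Y$.
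\end{proof}

\section{The case of prime characteristic}

\subsection{Division rings}

\begin{theorem}\label{main}
Let $D$ be a division ring of characteristic $p$ that has infinite dimension over its centre. Then $D$ has an infinite definable subfield all of whose finite subsets are defined by instances of one formula.
\end{theorem}

\begin{proof}
By Corollary~\ref{algebraic}, we may assume that $D$ has a transcendental element $a$. We show that the infinite field $K_a$ is as required. Put $\gamma(x)=ax-xa$. If $\gamma$ is not onto, Proposition~\ref{trans}(2) applies, so suppose that it is.

Let $q>1$ be a power of $p$. Left and right multiplication by $a$ commute, so
\[\gamma^q(x)=a^qx-xa^q,\]
and $\ker\gamma^q$ is the division subring $D_q=\C(a^q)$. Choose $x$ with $\gamma^{q-1}(x)=1$. Then $x\in D_q$ and $\gamma^{q/p}(x)\neq0$. Hence $a^q$ lies in the centre of $D_q$, whereas $a^{q/p}$ does not. It follows that $a$ is purely inseparable of degree $q$ over $\Z(D_q)$.

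Since $\C(a)\subset D_q$, the field $K_a$ is the same whether computed in $D$ or in $D_q$. Let $\theta'$ be the formula obtained from $\theta$ by relativising it to the centraliser of a new parameter $d$. By Proposition~\ref{alg} applied to $D_q$, a subset of $K_a$ of size $m$ is defined by an instance of $\theta'$ with $d=a^q$, as soon as $q\geqslant N(m)$.
\end{proof}

\begin{corollary}\label{dec}
A division ring of characteristic $p$ has finite dimension over its centre if it is decidable, if it eliminates $\exists^\infty$, or if it is NIP or \NTP{}. In particular, an infinite decidable division ring has an infinite centre.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} and Lemma~\ref{wild}. Elimination of $\exists^\infty$ bounds the size of the finite sets defined by the instances of a given formula.
\end{proof}

\begin{corollary}\label{fg}
An infinite division ring of characteristic $p$ that is finitely generated as a division ring is undecidable.
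\end{corollary}

\begin{proof}
By Corollary~\ref{dec}, we may assume that $D$ has a finite basis over $Z$, containing $1$. Let $Z_0$ be the field generated by the structure constants of this basis and the coordinates of the generators of $D$. The $Z_0$-span of the basis is a finite dimensional domain, hence a division ring, so it equals $D$. Thus $Z=Z_0$ is an infinite finitely generated field of characteristic $p$. Such a field is undecidable \cite{ES}, and $Z$ is definable without parameters.
\end{proof}

\subsection{Noetherian rings and simple rings}

\begin{corollary}\label{noeth}
A right Noetherian ring $R$ of nonzero characteristic either satisfies a polynomial identity or codes finite sets.
\end{corollary}

\begin{proof}
The ring $R$ has finitely many minimal prime ideals $P_i$, and their intersection is nilpotent. By Goldie's Theorem, each $R/P_i$ has a ring of right fractions of the form $M_{n_i}(D_i)$, with $D_i$ a division ring (see \cite[Chapter 2]{MR}). The ideal $P_i$ is definable, being finitely generated as a right ideal. Ore's construction of fractions is first order, so $R$ interprets $M_{n_i}(D_i)$, hence $D_i$.

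Suppose that $R$ does not code finite sets. By Theorem~\ref{main}, each $D_i$ has finite dimension over its centre. So a standard polynomial of large degree vanishes on every $R/P_i$, and a power of it vanishes on $R$.
\end{proof}

\begin{corollary}\label{simple}
A simple ring $R$ of characteristic $p$ with infinite centre $k$ either has finite dimension over $k$ or codes finite sets.
\end{corollary}

\begin{proof}
Let $M$ be a simple right $R$-module. If $M$ has finite dimension over $\End_R(M)$, then $R$ is a matrix ring over a division ring, and Theorem~\ref{main} applies. Otherwise, given a finite subset $S$ of the field $k$, choose independent elements $(m_s)_{s\in S}$ of $M$. By Fact~\ref{density}, there is $b\in R$ with $m_s(b-s)=0$ for all $s\in S$. Then $(b-s)R\neq R$. By Lemma~\ref{two}(1), there are $y,z\in R$ with
\[S=\{c\in k\colon y\in(b-c)R\text{ and }z\notin(b-c)R\}.\qedhere\]
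\end{proof}

\section{Difference and differential fields}

A field $K$ with an automorphism or a derivation $\delta$ is \emph{linearly surjective} if every map $\sum\lambda_i\delta^i$, with $\lambda_i\in K$ not all zero, is onto. For difference fields with a simple theory, this property is studied in \cite[Theorem 5.6]{Mi19}. Zou \cite{Zou} obtained undecidability for certain pseudofinite difference fields by coding subsets of the fixed field.

\begin{theorem}\label{ops}
Let $K$ be a field equipped with
\begin{itemize}
\item either an automorphism $\sigma$ of infinite order whose fixed field $F$ is infinite,
\item or, in characteristic $0$, a nonzero derivation $\partial$ with field of constants $F$.
\end{itemize}
If $K$ is not linearly surjective, then all finite subsets of $F$ are defined by instances of one formula. In particular, the structure is undecidable.
\end{theorem}

\begin{proof}
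Let $R$ be the ring of Ore polynomials over $K$, with $t\lambda=\sigma(\lambda)t$ or $t\lambda=\lambda t+\partial\lambda$. It is a principal right ideal domain in which $F$ is central, and it acts on $K$ with $t$ acting as $\sigma$ or $\partial$. Some nonzero $\rho\in R$ is not onto. Passing to a factor, we may assume that $\rho$ is irreducible, of degree $d\geqslant1$. Then $W=\rho K$ is a proper definable $F$-subspace of $K$. The right module $M=R/\rho R$ is simple and has dimension $d$ over $K$, and $K$ embeds in it. Put $E=\End_R(M)$.

\smallskip\noindent\textbf{Claim.} \emph{The dimension of $E$ over $F$ is at most $d^2$.}\smallskip

It is enough to show that elements $e_i$ of $E$ that are independent over $F$ remain independent over $K$ in $\End_K(M)$. If not, take a shortest relation $\sum e_i(m)\lambda_i=0$, valid for all $m\in M$, with $\lambda_1=1$. Evaluate it at $mt$, and subtract its product by $t$ on the right. This gives
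\[\sum e_i(m)(t\lambda_i-\lambda_it)=0.\]
For a derivation, this is a shorter relation, with coefficients $\partial\lambda_i$. For an automorphism, the kernel of $m\mapsto mt$ is a submodule of $M$. It is proper, for otherwise $t\in\rho R$ and $\rho$ is onto. So it is zero, and we get a shorter relation with coefficients $\sigma(\lambda_i)-\lambda_i$. In both cases every $\lambda_i$ lies in $F$, a contradiction which proves the Claim.

Let $S\subset F$ have $n\geqslant1$ elements. There is $b\in K$ such that $F[b]$ has dimension greater than $2nd^2$ over $F$. Indeed, in the differential case any nonconstant element is transcendental over $F$. In the difference case, a bound $N$ on the degrees over $F$ would give $\sigma^{N!}=\id$.

The images of $1,b,\dots,b^{2n-1}$ in $M$ are independent over $E$. Otherwise their $E$-span would be invariant under right multiplication by $b$, and so would contain the image of $F[b]$, whereas its dimension over $F$ is at most $2nd^2$. By Lemma~\ref{interp}, multiplication by $b$ satisfies the hypotheses of Lemma~\ref{two}(2). So there are $y,z\in K$ with
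\[S=\{c\in F\colon y\in(b-c)W\text{ and }z\notin(b-c)W\}.\qedhere\]
\end{proof}

The next statement should be compared with \cite[Proposition 6.2]{Mi19}.

\begin{corollary}
Let $(K,\sigma)$ be a field of characteristic $p$ with an automorphism, definable in a structure that does not code finite sets. If the powers of $\sigma$ are uniformly definable, then $\sigma$ has finite order or $\Fix(\sigma)$ is finite.
\end{corollary}

\begin{proof}
Suppose not. By Theorem~\ref{ops}, the map $\sigma-\id$ is onto. So for every power $q$ of $p$, the field
\[L_q=\Fix(\sigma^q)=\ker(\sigma-\id)^q\]
has degree $q$ over $\Fix(\sigma)$. On $L_q$, the automorphism $\sigma$ has order $q$ and $\sigma-\id$ is not onto. The formula obtained in Theorem~\ref{ops} for $\rho=t-1$ does not depend on the difference field. By compactness, as in Proposition~\ref{alg}, it defines in $(L_q,\sigma)$ all subsets of $\Fix(\sigma)$ of a given finite size once $q$ is large. The fields $L_q$ being uniformly definable, the structure codes finite sets, a contradiction.
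\end{proof}

\section{The case of characteristic zero}

\begin{fact}[Ostrowski \cite{Os}]\label{ost}
Let $L\subset K$ be differential fields of characteristic $0$ with the same constants $F$. If $y_1,\dots,y_n\in K$ have their derivatives in $L$ and are algebraically dependent over $L$, then some nontrivial $F$-linear combination of them lies in $L$.
\end{fact}

\begin{theorem}\label{zero}
Let $D$ be a division ring that has infinite dimension over its centre $Z$ and does not code finite sets, for instance a decidable one. Then $D$ has characteristic $0$, and the following hold.
\begin{enumerate}
\item The algebraic elements of $D$ have bounded degree, and $D$ has transcendental elements.
\item The equation $ax-xb=c$ has a solution whenever $a$ or $b$ is transcendental.
\item For every transcendental $a$, there is $x$ with $xa-ax=1$. The map $y\mapsto xy-yx$ then makes $K_a$ a linearly surjective differential field, of infinite transcendence degree over $Z$.
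\end{enumerate}
\end{theorem}

\begin{proof}
The characteristic is $0$ by Theorem~\ref{main}, so $Z$ is infinite. Then (1) follows from Proposition~\ref{alg} and Fact~\ref{jac}, and (2) from Proposition~\ref{trans}(1) applied to $D$ and to $D^{op}$.

In (3), the element $x$ exists by (2). Put $\partial y=[x,y]=xy-yx$. For $y\in\C(a)$, one has
\[[a,\partial y]=[[a,x],y]+[x,[a,y]]=0.\]
So $\partial$ is a derivation of $\C(a)$, and it preserves the centre $K_a$ of $\C(a)$. As $\partial a=1$ and $(K_a,\partial)$ is definable in $D$, it is linearly surjective by Theorem~\ref{ops}. Let $F\supset Z$ be its field of constants. For each $n\in\mathbf N$, choose $y_n\in K_a$ with $\partial y_n=(a-n)^{-1}$. No nontrivial $F$-linear combination of the fractions $(a-n)^{-1}$ is the derivative of an element of $F(a)$. By Fact~\ref{ost}, the $y_n$ are algebraically independent over $F(a)$.
\end{proof}

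These conditions exclude the classical constructions, whatever the field of coefficients.

\begin{corollary}
The following division rings code finite sets, and so are undecidable.
\begin{enumerate}
\item Any division ring of infinite dimension over its centre $Z$ whose subfields containing $Z$ have finite transcendence degree over $Z$.
\item Hilbert's ring $K((t;\sigma))$ of twisted Laurent series, where $\sigma$ is an automorphism of infinite order of a field $K$.
\item The Malcev-Neumann series ring $k((G))$, where $k$ is a field and $G$ a nonabelian ordered group.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is immediate from Theorem~\ref{zero}. By \cite{RSW}, it covers the Weyl skew fields of characteristic $0$.

(2) The centre is $F=\Fix(\sigma)$, the element $t$ is transcendental, and $K_t=F((t))$. An inner derivation is continuous and $F$-linear, so if it sends $t$ to $1$, it induces $d/dt$ on $K_t$. But $t^{-1}$ has no primitive in $F((t))$, so Theorem~\ref{zero}(3) fails.

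(3) Let $g\in G$ be noncentral. Roots are unique in $G$, so the powers of $g$ lie in distinct cosets of $\Z(G)$. The support of a central series is well ordered and invariant under conjugation, which preserves the order, so it lies in $\Z(G)$. Hence $g$ is transcendental. The constant coefficient of $gx-xg$ is zero for every series $x$, so $1\notin\I(g,g)$ and Proposition~\ref{trans}(2) applies.
\end{proof}

\end{document}
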